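# Qualitative Winning for Stochastic Parity Games: A Direct Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider turn-based stochastic games with two parity conditions, one to be met on every play and the other with probability 1. Chatterjee and Piterman proved that deciding the winner is coNP-complete, both for arbitrary and for finite-memory strategies. We give a short proof that treats the two cases together. Each probabilistic choice is replaced by a local exchange between the players, which yields a non-stochastic Streett game of polynomial size. Infinite memory is captured by one extra move, in which the opponent flags a round. The same construction gives memoryless spoiling strategies, the NP ∩ coNP bounds for Markov decision processes, and the corresponding bounds for limit-sure winning.

## 1 Introduction

**Stochastic games and parity conditions.** A turn-based stochastic game models a controller (Player 0, she) that faces both an adversary (Player 1, he) and chance. Without the adversary it is a Markov decision process (MDP). Parity conditions are the usual normal form for ω-regular specifications in these models.

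**Combinations of qualitative winning.** A condition can be required on all plays (*sure*), with probability 1 (*almost-sure*), or with probability as close to 1 as desired (*limit-sure*). In the *sure-almost-sure* (SAS) problem, a single strategy must meet one parity condition surely and another almost surely. The *sure-limit-sure* (SLS) problem is analogous. Winning may require infinite memory, even in MDPs [2].

**Previous results.** Berthon, Randour and Raskin [2] placed the SAS problem for MDPs in NP ∩ coNP. Their proof analyses ultra-good end components and uses a reachability result of Almagor, Kupferman and Velner [1].

Chatterjee and Piterman [7] proved coNP-completeness for games. For arbitrary strategies they establish determinacy, prove that Player 1 needs no memory, and then invoke [2]. For finite memory they give a separate reduction, justified by rankings.

Doyen and Guha [9] later gave a recursive algorithm for arbitrary strategies. It uses characterizations of both winning regions and a solver for almost-sure conjunctions of parity conditions.

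**Our results.** We reprove the main theorem of [7], in the following form.

**Theorem 1.** *The following hold both for arbitrary and for finite-memory strategies of Player 0.*

1. *The SAS problem for stochastic parity games is coNP-complete. It reduces in polynomial time to a non-stochastic game with a conjunction of three parity conditions (two for finite memory). If Player 0 does not win, Player 1 has a pure memoryless spoiling strategy.*
2. *For MDPs the problem reduces in polynomial time to a parity game, and so lies in NP ∩ coNP.*
3. *The SLS problem is coNP-complete for games and lies in NP ∩ coNP for MDPs.*

The reduction is defined in Section 3.1, and its correctness is Lemmas 6–9. The proof uses classical facts on non-stochastic Streett games, the fact that plays of an MDP settle in end components, and the Borel–Cantelli lemma. It needs no result of [1, 2, 7, 9], no theorem on stochastic games, and no induction on priorities or edges. Determinacy and memoryless spoiling follow from the reduction instead of being prerequisites for it.

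**Related work.** Our treatment of probabilistic configurations is the gadget of Chatterjee, Jurdziński and Henzinger [6], with the players moving in the opposite order. That gadget also underlies the finite-memory reduction of [7], so in that case our contribution is the shorter correctness proof. Fixing a memoryless opponent to obtain an MDP is also the plan of [7]. Detecting bad luck over longer and longer periods comes from [2] and is used in [9]. The lower bound is due to [5], and we include a proof for completeness. Yamauchi and Tei [11] study quantitative extensions for finite-memory strategies. To our knowledge, the flags and the resulting direct reduction for arbitrary strategies are new.

## 2 Background

A *game* is a tuple $G=(V,(V_0,V_1,V_p),E,\kappa,\alpha,\beta)$. Here $(V,E)$ is a finite graph of *configurations* without dead ends. Player $i$ picks the successor at $V_i$. At $v\in V_p$ the successor is drawn from a distribution $\kappa(v)$ whose support is the set of all successors of $v$. The game is an *MDP* if $V_1=\emptyset$.

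For $\gamma\in\{\alpha,\beta\}$, the priority function $\gamma$ maps $V$ to $\{0,\dots,d_\gamma-1\}$, where $d_\gamma$ is even. As usual we may assume $d_\gamma=O(|V|)$. A play *satisfies* $\gamma$ if the largest value of $\gamma$ occurring infinitely often is even. We use the same terminology for other numbers attached to the steps of a play.

Strategies may be randomized. A strategy has *finite memory* if it depends only on the current configuration and the state of a deterministic finite automaton reading the history. A play or history is *consistent* with a strategy if each move of that player in it has positive probability.

A strategy of Player 0 is *$\alpha$-sure* from $s$ if all plays from $s$ consistent with it satisfy $\alpha$. She *wins SAS* from $s$ if some $\alpha$-sure strategy gives $\beta$ probability 1 against every strategy of Player 1. She *wins SLS* if, for every $\varepsilon>0$, some $\alpha$-sure strategy gives $\beta$ probability at least $1-\varepsilon$ against every strategy of Player 1. In the finite-memory problems, her strategies must have finite memory.

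For a pure memoryless strategy $\pi$ of Player 1, let $G_\pi$ be the MDP obtained by keeping only the edges chosen by $\pi$ at $V_1$ and handing $V_1$ to Player 0. We call $\pi$ *spoiling* if she does not win in $G_\pi$. In that case she does not win in $G$ either.

A conjunction of parity conditions is a Streett condition, so the following applies.

**Fact 2** ([3, 10, 12]). *Consider a finite non-stochastic game in which Player 0 must satisfy a conjunction of parity conditions. From each position, either she has a pure finite-memory winning strategy, or Player 1 has a pure memoryless winning strategy. Deciding whether she wins is in coNP. For a single parity condition, each player has a pure memoryless strategy that wins from all of that player's winning positions, and the problem is in NP ∩ coNP.*

An *end component* of an MDP is a nonempty set $D$ that contains all successors of its probabilistic members, and in which every member reaches every member by a nonempty path inside $D$. It is *good* if $\max\alpha(D)$ and $\max\beta(D)$ are both even.

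**Fact 3** ([8]). *Under every strategy in an MDP, the configurations visited infinitely often almost surely form an end component.*

## 3 Sure-Almost-Sure MDPs

The construction and Lemmas 7–9 are no harder for games than for MDPs, so we state them for games.

### 3.1 The Proposal Game

The *proposal game* is a non-stochastic game played in rounds on the graph of $G$. A round at $v$ has two steps.

1. If $v\in V_0\cup V_1$, its owner picks a successor. If $v\in V_p$, Player 0 *proposes* a successor and *bids* two even numbers $b_\alpha\in[0,d_\alpha]$ and $b_\beta\in[0,d_\beta]$. Player 1 then picks the actual successor. He *accepts* if he picks the proposed one, and *overrules* otherwise.
2. Player 1 decides whether to *flag* the round.

For $\gamma\in\{\alpha,\beta\}$, the round receives the *score*

$$
\tilde\gamma=\begin{cases}
d_\gamma&\text{if it is flagged,}\\
\gamma(v)&\text{if it is unflagged and } v\notin V_p,\\
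\max(\gamma(v),\,b_\gamma-1)&\text{if it is unflagged and accepted,}\\
\max(\gamma(v),\,b_\gamma)&\text{if it is unflagged and overruled.}
\end{cases}
$$

It also receives a priority $\alpha^\flat$, which is $0$ if $\alpha(v)$ is odd and the round is unflagged, and $\alpha(v)$ otherwise. Thus an odd priority counts only when it is flagged. We define two games.

- In $H(G)$, Player 0 must satisfy $\alpha^\flat\wedge\tilde\alpha\wedge\tilde\beta$.
- In $H_{\mathrm{fin}}(G)$, flags are forbidden and she must satisfy $\alpha\wedge\tilde\beta$.

A round begins at the position $v$. It ends at a position that records the round and carries its priorities, and all other positions have priority 0. Both games can therefore be built in polynomial time, and Fact 2 applies to them. The next observation is immediate from the definitions.

**Observation 4.**

1. *A play with infinitely many flags satisfies $\tilde\alpha$ and $\tilde\beta$.*
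2. *A play that satisfies $\alpha$, or has finitely many flags, satisfies $\alpha^\flat$.*
3. *If a play satisfies $\alpha^\flat$, and every configuration visited infinitely often is flagged infinitely often, then it satisfies $\alpha$.*

A flag stands for a spell of bad luck, after which Player 0 may sacrifice $\beta$ to protect $\alpha$.

**Example 5.** The following MDP requires infinite memory [2]. From $x\in V_0$ Player 0 moves to $y$ or $r$. From $y\in V_p$ chance moves to $x$ or $g$. Both $g$ and $r$ lead to $x$. The priorities $(\alpha,\beta)$ are $(1,0)$ at $x$ and $y$, $(2,0)$ at $g$, and $(2,1)$ at $r$. She wins $H(G)$ by moving to $y$, proposing $g$ and bidding $(2,0)$, except that after a flag she makes one detour through $r$.

### 3.2 From MDPs to Proposal Games

Let $G$ be an MDP. Player 0 *steers along* a path by picking its next configuration at $V_0$ and proposing it at $V_p$. She *tours* a good end component $D$ as follows. She bids $(\max\alpha(D),\max\beta(D))$ and steers along a path in $D$ that visits every member infinitely often. Whenever she is overruled, she chooses a new such path.

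A tour never leaves $D$. Moreover, *an endless tour without flags satisfies $\tilde\alpha$ and $\tilde\beta$*. Indeed, no score $\tilde\gamma$ exceeds $\max\gamma(D)$. This value is attained infinitely often: by the overruled rounds if there are infinitely many, and by visits to all of $D$ otherwise.

**Lemma 6.** *If Player 0 wins SAS from $s$ in an MDP $G$, then she wins $H(G)$ from $s$. If she wins with finite memory, then she wins $H_{\mathrm{fin}}(G)$ from $s$.*

*Proof.* Fix a winning strategy $\sigma$, and let *consistent* mean starting at $s$ and consistent with $\sigma$. Call a consistent history $h$, ending in $v$, *ripe* if there are a good end component $D$ and a consistent play extending $h$ such that:

- from the last position of $h$ onwards, the play visits only members of $D$, each infinitely often;
- $\alpha(v)=\max\alpha(D)$.

Every consistent history has a ripe extension. Indeed, it has positive probability, and by Fact 3 almost every play settles in a good end component, all of whose members it visits infinitely often.

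In $H(G)$, Player 0 maintains a consistent history $h$ that ends in the current configuration. Initially $h=s$. She alternates between two phases.

*Search.* She bids $(d_\alpha,d_\beta)$ and steers along a ripe extension of $h$, appending each move to $h$ and ignoring flags. If she is overruled, $h$ is still consistent, and she chooses a new ripe extension. The phase ends when $h$ is ripe.

*Tour.* She takes a set $D$ and a play witnessing that $h$ is ripe. She tours $D$, leaving $h$ unchanged, until a round is flagged. Let $u\in D$ be the configuration reached after that round. She extends $h$ along the witnessing play, by at least one step, to an occurrence of $u$. Then she starts a new search.

We check the three possible outcomes, using Observation 4.

- *Some tour is endless.* There are finitely many flags, so $\alpha^\flat$ holds. The tour gives $\tilde\alpha$ and $\tilde\beta$.
- *Some search is endless.* Her maximal bids are overruled infinitely often, so $\tilde\alpha$ and $\tilde\beta$ hold. The play shares a suffix with the limit of $h$, which is a consistent play. Hence $\alpha$ holds, and so does $\alpha^\flat$.
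- *There are infinitely many phases.* There are infinitely many flags, so $\tilde\alpha$ and $\tilde\beta$ hold. The limit of $h$ is a consistent play and so satisfies $\alpha$. It is obtained from the actual play by replacing each tour with another finite path in the same set $D$. Both paths start at a configuration of priority $\max\alpha(D)$, so they have the same largest $\alpha$-priority. Hence the actual play satisfies $\alpha$, and so also $\alpha^\flat$.

Now suppose that $\sigma$ has finite memory. Let $G'$ be the product of $G$ with this memory, keeping only those moves of Player 0 to which $\sigma$ gives positive probability. She wins SAS in the finite MDP $G'$, so she wins $H(G')$. Furthermore, *every* play of $G'$ from its initial configuration satisfies $\alpha$. By tracking the memory, she can use her strategy for $H(G')$ in $H_{\mathrm{fin}}(G)$, where it ensures $\alpha\wedge\tilde\beta$. ∎

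### 3.3 From Proposal Games to Strategies

Let $G$ be any game. Let $\rho$ be a pure strategy of Player 0 in the proposal game, with or without flags, that has a finite memory set $M$. Put $N=|V||M|+1$.

For $\gamma\in\{\alpha,\beta\}$ and even $e\in[0,d_\gamma]$, a *$(\gamma,e)$-trial* is a round at a probabilistic configuration in which $b_\gamma=e$. For each pair $(\gamma,e)$ separately, list the trials in order and cut the list into *blocks*. The $k$-th block consists of $k$ *groups* of $N$ trials each. A block *fails*, at the moment it is completed, if each of its groups contains an overruled trial.

**Lemma 7.** *Suppose that all plays from $s$ consistent with $\rho$ satisfy $\tilde\gamma$. Then every such play with finitely many flags and finitely many failed blocks satisfies $\gamma$.*

*Proof.* Let $e$ be the largest score $\tilde\gamma$ that occurs infinitely often. It is even. Scores dominate priorities, so we are done if priority $e$ occurs infinitely often.

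Suppose it does not. Then on some suffix there are no flags, all scores are at most $e$, and all priorities are below $e$. On this suffix, the rounds with score $e$ are exactly the overruled $(\gamma,e)$-trials. So there are infinitely many $(\gamma,e)$-trials. Since only finitely many blocks fail, the suffix contains a group of such trials that are all accepted.

Two of these $N$ trials begin with the same configuration and the same memory state. The rounds from the first of the two until just before the second form a loop, whose largest score is $e-1$. Player 1 can repeat this loop forever against $\rho$. The resulting play violates $\tilde\gamma$, a contradiction. ∎

Player 0 can *simulate* $\rho$ in $G$. She moves as $\rho$ prescribes at $V_0$, and treats the moves at $V_1\cup V_p$ as choices of Player 1. She supplies the flags herself, as a function of the history. Let $\delta$ be the least positive transition probability (or $1$ if $V_p=\emptyset$).

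**Lemma 8.** *In a simulation, against any strategy of Player 1, the $k$-th block of $(\gamma,e)$-trials fails with probability at most $(1-\delta^N)^k$. Almost surely, only finitely many blocks fail.*

*Proof.* The proposal and the bids are fixed before the successor is drawn. So each trial is accepted with probability at least $\delta$, conditional on the whole past. If the list of trials is finite, pad it with accepted trials. Conditional on the earlier groups, each group is then entirely accepted with probability at least $\delta^N$. This gives the bound. It is summable in $k$ and there are finitely many pairs $(\gamma,e)$, so the Borel–Cantelli lemma applies. ∎

**Lemma 9.** *If Player 0 wins $H(G)$ from $s$, then she wins SAS from $s$ in $G$. If she wins $H_{\mathrm{fin}}(G)$ from $s$, then she wins SAS from $s$ with finite memory.*

*Proof.* She simulates a pure finite-memory winning strategy $\rho$, which exists by Fact 2.

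For $H_{\mathrm{fin}}(G)$ she uses no flags, and the simulation needs only finite memory. Every play satisfies $\alpha$, and by Lemmas 7 and 8 almost every play satisfies $\beta$.

For $H(G)$ she flags a round at $v$ exactly when some block has failed since the previous round at $v$ (since the start, on the first visit). Consider any resulting play.

- If finitely many blocks fail, there are finitely many flags. By Lemma 7 the play satisfies both $\alpha$ and $\beta$.
- If infinitely many blocks fail, every configuration visited infinitely often is flagged infinitely often. The play satisfies $\alpha^\flat$, so by Observation 4 it satisfies $\alpha$.

Thus $\alpha$ always holds. By Lemma 8, the first case has probability 1. ∎

### 3.4 Complexity

Lemmas 6 and 9 show that the proposal games characterize winning in MDPs. The strategies of Lemma 6 use their bids in a restricted way, which allows the scores to be replaced by Büchi conditions. This gives the next theorem, whose proof is in Appendix A.1. It is not needed for Section 4.

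**Theorem 10.** *For MDPs, the SAS problem and the finite-memory SAS problem reduce in polynomial time to parity games. Both are in NP ∩ coNP.*

## 4 Sure-Almost-Sure Parity Games

**Theorem 11.** *Let $G$ be a game and $s$ a configuration. Player 0 wins SAS from $s$ if and only if she wins $H(G)$ from $s$. She wins with finite memory if and only if she wins $H_{\mathrm{fin}}(G)$ from $s$. In either setting, if she does not win, Player 1 has a pure memoryless spoiling strategy.*

*Proof.* If she wins $H(G)$, apply Lemma 9. Otherwise, by Fact 2, Player 1 wins $H(G)$ with a pure memoryless strategy. Its moves at $V_1$ define a pure memoryless strategy $\pi$ in $G$, and it still wins $H(G_\pi)$. By Lemma 6, Player 0 does not win SAS in $G_\pi$, so $\pi$ is spoiling. The argument for $H_{\mathrm{fin}}(G)$ is identical. ∎

**Corollary 12.** *The SAS problem and the finite-memory SAS problem for games are coNP-complete.*

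*Proof.* Membership follows from Theorem 11 and Fact 2. Hardness holds already for $V_p=\emptyset$; see [5] or Appendix A.2. ∎

The reduction also gives an algorithm. Let $d=d_\alpha+d_\beta$. By placing the priorities of a round on consecutive positions, we turn either proposal game into a Muller game with $O(d)$ colours. Muller games with $n$ positions and $m$ colours can be solved in time $O((m^mn)^5)$ [4]. Hence both SAS problems can be solved in time $d^{O(d)}|G|^{O(1)}$.

## 5 Sure-Limit-Sure Parity Games

Let $X$ be the winning region of Player 0 for $\alpha$ in the parity game where Player 1 also controls $V_p$. By Fact 2, $X$ can be guessed and verified in polynomial time, with the two memoryless strategies as certificates. An $\alpha$-sure strategy never visits a configuration outside $X$, and neither Player 1 nor chance can leave $X$. We therefore reject if $s\notin X$, and otherwise restrict $G$ to $X$. From now on, Player 0 has a pure memoryless strategy $\tau$ that is $\alpha$-sure from every configuration.

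We use two proposal games without flags.

- In $K(G)$ she must satisfy $\tilde\alpha\wedge\tilde\beta$.
- In $K_{\mathrm{fin}}(G)$ she must satisfy $\tilde\beta$, and must also either satisfy $\alpha$ or bid $b_\beta=d_\beta$ infinitely often.

The last requirement is a parity condition: modify $\alpha$ by giving priority $d_\alpha$ to the rounds with that bid.

**Theorem 13.** *Player 0 wins SLS from $s$ if and only if she wins $K(G)$ from $s$. She wins SLS with finite memory if and only if she wins $K_{\mathrm{fin}}(G)$ from $s$.*

*Proof.* *From the proposal game to $G$.* She fixes a large $k$ and simulates a pure finite-memory winning strategy. At some point she may give up and follow $\tau$ forever, which ensures $\alpha$.

For $K(G)$, she gives up when a block of index at least $k$ fails. By Lemma 8, the probability of this tends to 0 as $k$ grows, uniformly over the strategies of Player 1. If she never gives up, Lemma 7 gives $\alpha$ and $\beta$.

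For $K_{\mathrm{fin}}(G)$, she gives up when the $k$-th block of $(\beta,d_\beta)$-trials is completed. This needs only finite memory. Such a block must fail: as in Lemma 7, an entirely accepted group would yield a loop with largest score $d_\beta-1$. So she gives up with probability at most $(1-\delta^N)^k$. A play on which she never gives up has finitely many bids $b_\beta=d_\beta$, and therefore satisfies $\alpha$. By Lemmas 7 and 8, almost every such play satisfies $\beta$.

*From $G$ to the proposal game.* As in Theorem 11, it suffices to treat MDPs. Call a strategy *admissible* if it is $\alpha$-sure and, in the finite-memory case, has finite memory. The continuation of an admissible strategy after a consistent history is admissible.

Let $L$ be the set of configurations from which she wins SLS with admissible strategies, and assume $s\in L$. As $V$ is finite, there is $\eta\in(0,1]$ such that, from outside $L$, every admissible strategy violates $\beta$ with probability at least $\eta$. In particular, $L$ contains all successors of its probabilistic members.

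From $v\in L$, take an admissible strategy that violates $\beta$ with probability less than $\eta$. Conditional on leaving $L$, the probability of a violation is at least $\eta$. So with positive probability the play stays in $L$ and satisfies $\beta$. It follows that some path inside $L$ leads from $v$ to a *target*, defined as follows.

- For arbitrary strategies, a target is a member of a good end component. The path exists by Fact 3.
- For finite memory, a target is a configuration from which she wins SAS with finite memory. The path exists because the induced finite Markov chain can reach, without leaving $L$, a bottom strongly connected component whose largest $\beta$-priority is even. From there the strategy wins SAS.

In the proposal game she bids $(d_\alpha,d_\beta)$ and steers along such a path, choosing a new one whenever she is overruled. If she never reaches a target, she is overruled infinitely often and wins. Once at a target, she wins $K(G)$ by touring the end component. She wins $K_{\mathrm{fin}}(G)$ by following the strategy of Lemma 6 for $H_{\mathrm{fin}}(G)$. ∎

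**Corollary 14.** *The SLS problem and the finite-memory SLS problem are coNP-complete for games, and in NP ∩ coNP for MDPs.*

*Proof.* Guess and verify $X$, and apply Theorem 13. Then use Fact 2 for games and Appendix A.1 for MDPs. Hardness is proved in Appendix A.2. ∎

Theorems 10 and 11 and Corollaries 12 and 14 together prove Theorem 1.

## 6 Conclusions

The four problems, SAS and SLS with or without finite memory, reduce to Streett conditions on one arena, with flags enabled only for SAS with arbitrary strategies. In that case Player 0 uses unbounded memory for a single purpose: counting trials, in order to decide when to feed a flag to a finite-memory strategy. We have not tried to optimize the size of the reductions, or to match the precise running times given in [7, 9].

## A Appendix

### A.1 Proofs from Section 3

We prove Theorem 10 by reducing each of $H(G)$, $H_{\mathrm{fin}}(G)$, $K(G)$ and $K_{\mathrm{fin}}(G)$ to a parity game when $G$ is an MDP. The last two cases give the MDP part of Corollary 14.

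*Proof.* Modify the proposal game by storing the current bids $(b_\alpha,b_\beta)$ in the position. They equal $(d_\alpha,d_\beta)$ initially and after each flag. Before any round, Player 0 may lower them to smaller even values. She must bid the stored values, and she loses if a round is played at a configuration $v$ with $\gamma(v)>b_\gamma$ for some $\gamma$. In the winning condition, replace each $\tilde\gamma$ by the Büchi condition

$$B_\gamma:\qquad \tilde\gamma\ge b_\gamma\ \text{ in infinitely many rounds.}$$

Under these rules $B_\gamma$ implies the parity condition $\tilde\gamma$. This is clear if there are infinitely many flags. Otherwise $b_\gamma$ stabilizes and eventually bounds all scores, so it is the largest score that occurs infinitely often. Thus a win in the modified game gives a win in the proposal game, and hence in $G$.

Conversely, if she wins in $G$, the strategies built in Lemma 6 and Theorem 13 obey the new rules. They lower the bids only on starting a tour, and a tour ends only at a flag. They also satisfy $B_\gamma$, because every outcome has infinitely many flags, infinitely many overruled maximal bids, or an endless tour. So she wins the modified game exactly when she wins in $G$.

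The modified condition is a conjunction of at most one parity condition and at most two Büchi conditions. We merge them by a standard construction (compare [7]). Cut the play into segments, ending each as soon as it has met every Büchi set. Record in the position which Büchi sets the current segment has met, and the largest priority $c$ it has seen ($c=0$ if there is no parity condition). Emit priority $c+2$ when a segment ends, and priority $1$ at all other times.

The emitted sequence satisfies the parity condition exactly when infinitely many segments end and the original parity condition holds. The resulting game has polynomial size and priorities at most $d_\alpha+2$. Fact 2 gives membership in NP ∩ coNP. ∎

### A.2 Proofs from Section 4

We prove the lower bound in Corollaries 12 and 14. The result is from [5], and the encoding follows the clause–literal idea of [10].

*Proof.* Take a CNF formula over $x_1,\dots,x_n$ with at least one clause and no empty clause. Build a non-stochastic game in which, repeatedly, Player 0 picks a clause and Player 1 picks one of its literals. The priorities $(\alpha,\beta)$ are $(2i,2i-1)$ at $x_i$, $(2i-1,2i)$ at $\neg x_i$, and $(0,0)$ elsewhere. Let $i$ be the largest index of a variable that occurs infinitely often in a play. The play satisfies $\alpha\wedge\beta$ exactly when both $x_i$ and $\neg x_i$ occur infinitely often.

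If the formula is satisfiable, Player 1 always picks a literal that is true under a fixed satisfying assignment. No resulting play satisfies $\alpha\wedge\beta$. So every $\alpha$-sure strategy gives $\beta$ probability 0, and Player 0 loses in all four senses.

If the formula is unsatisfiable, every pure memoryless strategy of Player 1 picks complementary literals in some two clauses. Player 0 defeats it by alternating between these clauses. By Fact 2 she then has a finite-memory strategy that ensures $\alpha\wedge\beta$ on all plays, so she wins in all four senses. ∎
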